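\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\title{\textsc{The maximum number of images of three point masses in space}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
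We determine how many images of a point source a gravitational lens of three
point masses can produce. If the masses occupy one, two or three lens planes,
the maximum is $10$, $14$ or $18$, respectively, whatever the distances of the
planes and of the source. The first value is classical. The other two show
that upper bounds given recently by An are sharp for triple lenses. As a
consequence, $n$ point masses can produce at least $18^{\lfloor n/3\rfloor}$
images, and for arbitrarily prescribed distinct distances they can produce
exponentially more images than the $2^n$ required by Morse theory.
\end{abstract}

\paragraph*{Keywords:}
Multiplane gravitational lensing; zeros of harmonic mappings;
Newton--Kantorovich theorem; real solutions of polynomial systems.

\paragraph*{Mathematics Subject Classification (2020):}
31A05; 14P05; 65H10; 85A04.

\section{Introduction}

We are concerned with the number of solutions $(z_1,\dots,z_K)\in\C^K$ of the
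multiplane lens equations
\begin{equation}\label{eqn:lens}
h_{k-1}(z_k-z_{k-1})+h_k(z_k-z_{k+1})
=\sum_{j=1}^{g_k}\frac{m_{kj}}{\conj{z}_k-\conj{y}_{kj}},
\qquad k=1,\dots,K.
\end{equation}
The $k$th lens plane carries $g_k$ masses $m_{kj}>0$ at distinct points
$y_{kj}\in\C$, and $z_{K+1}=\eta$ is the position of a light source. The planes
and the source lie at distances $0<d_1<\dots<d_{K+1}$ from the observer, and
$h_0=0$, $h_k=(1/d_k-1/d_{k+1})^{-1}$; see \cite{An,KLP}. Every solution is a
light ray from the source to the observer, who sees it as an \emph{image}.

For $n$ masses in a single plane the maximum number of images is known. Witt
\cite{Witt} bounded it by $n^2+1$, and Mao, Petters and Witt \cite{MPW} found
lenses with $3n+1$ images, which gives the value $10$ for three masses. For
all $n\ge2$ the maximum is $5n-5$, by the construction of Rhie \cite{Rhie} and
the upper bound of Khavinson and Neumann \cite{KN}.

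Much less is known when the masses are spread along the line of sight. For
$n\ge2$ masses at distinct distances, Petters showed that a generic source has
at least $2^n$ and at most $2(4^{n-1}-1)$ images \cite{Petters95,Petters97}.
The upper bound $6$ for two masses is attained \cite{ES,MWA}. Perry
\cite{Perry} gave a bound for arbitrary $g_1,\dots,g_K$, and Keeton, Lundberg
and Perry \cite{KLP} constructed lenses with $\prod_k(5g_k-5)$ images, for
$g_k\ge2$, by making the planes almost independent of each other. Recently An
\cite{An} lowered the upper bounds by means of Bernstein's theorem. His bound
for $n$ masses at distinct distances is $2\cdot3^{n-1}$. For three masses he
obtains $18$ in three planes, where Petters' bound is $30$, and $14$ in two
planes. Combining known lenses as in \cite{KLP} yields only $12$ and $10$
images in these two cases. To our knowledge the maximum was not known in
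either of them.

Here we solve the problem for three masses. We prove that if they occupy $K$
planes, then for \emph{every} choice of the distances the maximum number of
images of a source off the caustics is
\begin{equation}\label{eqn:main}
4K+6,\qquad K=1,2,3.
\end{equation}
In particular, three point masses in space can produce $18$ images and no more.
We also derive lower bounds for any number of masses. The exact maximum for
four or more masses is not determined here.

Section~\ref{sect:background} contains a normal form of \eqref{eqn:lens} and
the perturbation lemma used throughout. In Section~\ref{sect:upper} we give a
short proof of An's upper bound. The lenses with $18$ images are constructed in
Section~\ref{sect:three}, and those with $14$ images in Section~\ref{sect:two}.
Section~\ref{sect:many} treats lenses with many masses, and
Section~\ref{sect:outlook} lists some remaining questions.

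\section{Mathematical background}\label{sect:background}

We first rewrite the lens equations so that all their coefficients can be
chosen freely, and then recall how zeros behave under perturbation.

\subsection{A normal form of the lens equations}

We call a real symmetric tridiagonal matrix \emph{admissible} if it is positive
definite and all entries next to its diagonal are negative. For admissible
$A\in\R^{K\times K}$ and $b\in\C^K$ we consider the mapping $F$ with components
\begin{equation}\label{eqn:F}
F_k(z)=(Az-b)_k-\conj{r_k(z_k)},\qquad
r_k(\zeta)=\sum_{j=1}^{g_k}\frac{m_{kj}}{\zeta-y_{kj}}.
\end{equation}
The system \eqref{eqn:lens} reads $F(z)=0$ with $b=h_K\eta\,e_K$ and $A=L$,
where $L$ is the admissible matrix defined by
\begin{equation}\label{eqn:L}
x^TLx=\sum_{k=1}^{K-1}h_k(x_k-x_{k+1})^2+h_Kx_K^2 .
\end{equation}

A zero of $F$ is \emph{non-singular} if the derivative of $F$, as a mapping of
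$\R^{2K}$, is invertible there. Solving \eqref{eqn:lens} successively for
$z_2,\dots,z_{K+1}$ expresses $\eta$ as a smooth function of $z_1$. The
critical values of this function form the \emph{caustics}, which have measure
zero by Sard's theorem. A source lies off the caustics exactly when all its
images are non-singular. Non-singular images survive a small displacement of
the source. Hence the maximum number of images of a source off the caustics
equals the maximum number of non-singular images of an arbitrary source, and we
only count non-singular zeros from now on.

\begin{lemma}\label{lem:normal}
Let $A$ be admissible.
\begin{enumerate}
\item Let $S$ be a positive diagonal matrix. For every mapping \eqref{eqn:F}
with matrix $SAS$ there is a mapping \eqref{eqn:F} with matrix $A$, with $b=0$
and with the same $g_k$, which has the same number of non-singular zeros.
\item There are distances $0<d_1<\dots<d_{K+1}$ and a positive diagonal matrix
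$S$ with $A=SLS$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $F$ have the matrix $SAS$, where $S=\diag(s_k)$. Put
$c=A^{-1}S^{-1}b$ and $w=Sz-c$. Then $S^{-1}F$, as a function of $w$, has the
form \eqref{eqn:F} with matrix $A$, no constant term, and the masses $m_{kj}$
at $s_ky_{kj}-c_k$.

2. By Cramer's rule, the $k$th entry of $v=A^{-1}e_K$ is a quotient of
principal minors of $A$ multiplied by $\prod_{j=k}^{K-1}(-A_{j,j+1})$, so it is
positive. With $V=\diag(v_k)$, the row sums of $VAV$ are $0,\dots,0,v_K$.
Therefore $VAV$ has the form \eqref{eqn:L} with $h_K=v_K$ and
$h_k=-v_kv_{k+1}A_{k,k+1}>0$ for $k<K$. Take $S=V^{-1}$, $d_{K+1}=1$ and
$1/d_k=1/d_{k+1}+1/h_k$.
\end{proof}

Thus every mapping \eqref{eqn:F} describes a lens. If the distances are
prescribed, we may still choose $b$ freely, and we may scale the entries next
to the diagonal to $-1$.

\subsection{Persistence of non-singular zeros}

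\begin{theorem}[Newton--Kantorovich, {\cite[Thm.~2.1]{Deuflhard}}]
\label{thm:NK}
Let $\Omega\subseteq\R^N$ be open and convex, let $F:\Omega\to\R^N$ be
continuously differentiable, and let $F'(x_0)$ be invertible. Assume that
\[
\norm{F'(x_0)^{-1}F(x_0)}\le c_0,\qquad
\norm{F'(x_0)^{-1}(F'(x)-F'(y))}\le c_1\norm{x-y}
\]
for all $x,y\in\Omega$, that $c_0c_1\le\frac12$, and that $\Omega$ contains the
closed ball of radius $2c_0$ about $x_0$. Then Newton's method started at $x_0$
converges to a zero of $F$ in this ball.
\end{theorem}

S\`ete and Zur \cite{SZ} obtain zeros of harmonic mappings near poles and near
singular zeros by applying this theorem at the solutions of a truncated
equation. We need this technique in the following form.

\begin{lemma}\label{lem:persist}
Let $F_\eps(x)$ be smooth in $(\eps,x)$ near $(0,x_0)$, where the parameter
$\eps$ may be a vector, and let $x_0$ be a non-singular zero of $F_0$. For
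small $\eps$, Newton's method for $F_\eps$ started at $x_0$ converges to a
non-singular zero $x_0+\cO(\norm{\eps})$ of $F_\eps$.
\end{lemma}

\begin{proof}
On a small ball about $x_0$ the second derivatives of $F_\eps$ are uniformly
bounded. Moreover $F_\eps'(x_0)^{-1}$ is bounded and
$F_\eps(x_0)=\cO(\norm{\eps})$. So Theorem~\ref{thm:NK} applies with
$c_0=\cO(\norm{\eps})$ and $c_1=\cO(1)$. The zero is non-singular by continuity
of the derivative.
\end{proof}

\section{The upper bound}\label{sect:upper}

The bound in this section is due to An \cite{An}, who derives it in the form of
a recurrence and describes his argument as partly heuristic. We therefore
include a proof.

We use Bernstein's theorem \cite{Bernstein}. It states that $N$ polynomials in
$N$ variables, with exponents in the lattice polytopes $P_1,\dots,P_N$, have at
most $\operatorname{MV}(P_1,\dots,P_N)$ isolated common zeros in
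$(\C\setminus\{0\})^N$, with equality for generic coefficients. The normalized
mixed volume $\operatorname{MV}$ is linear in each argument with respect to
Minkowski sums.

Let $\mathcal{P}_K$ be the set of pairs $(I,J)$ of subsets of $\{1,\dots,K\}$
which admit a bijection $\pi:I\to J$ with $\abs{\pi(k)-k}\le1$ for all
$k\in I$.

\begin{proposition}\label{prop:upper}
The mapping \eqref{eqn:F} has at most
\[
B(g_1,\dots,g_K)=\sum_{(I,J)\in\mathcal{P}_K}\ \prod_{k\notin I}g_k
\prod_{k\notin J}g_k
\]
non-singular zeros. We have $B(3)=10$, $B(1,2)=B(2,1)=14$, and
$B(1,\dots,1)=2\cdot3^{K-1}$.
\end{proposition}

\begin{proof}
Take any finite set of non-singular zeros. After a translation, none of their
coordinates vanishes. In the equations $F=0$ and $\conj{F}=0$ replace
$\conj{z}$ by an independent variable $w$ and clear the denominators. The
Jacobian matrix of $(F,\conj{F})$ with respect to $(z,\conj{z})$ is similar to
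the real Jacobian matrix of $F$. So each of our zeros gives an isolated
solution $(z,\conj{z})$ of the resulting $2K$ polynomial equations.

The exponents of the polynomial coming from $F_k$ lie in $\Delta_k+g_kE_k$.
Here $\Delta_k$ is the Newton polytope of a generic affine function of the
$z_j$ with $\abs{j-k}\le1$, and $E_k$ is that of $1+w_k$. The same holds for
$\conj{F}_k$ with $z$ and $w$ interchanged. Expand the mixed volume by
linearity. The terms are indexed by the set $I$ of those $k$ for which the
first summand is chosen in $F_k$, and by the corresponding set $J$ for
$\conj{F}_k$. Such a term equals $\prod_{k\notin I}g_k\prod_{k\notin J}g_k$
times the number of isolated solutions in $(\C\setminus\{0\})^{2K}$ of a
generic \emph{linear} system. This number is at most one, and it is zero if the
matrix of the system is singular. The unknowns $z$ occur only in the following
equations: one in $z_{k-1},z_k,z_{k+1}$ for each $k\in I$, and one in $z_k$
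alone for each $k\notin J$. A non-zero term of the determinant therefore
matches $I$ with $J$ as in the definition of $\mathcal{P}_K$. This proves the
bound.

Directly from the definition, $B(g)=g^2+1$ and
$B(g_1,g_2)=g_1^2g_2^2+(g_1+g_2)^2+1$. It remains to count $\mathcal{P}_K$. If
a bijection $\pi$ as above exists, then the increasing bijection is also one.
With
\[
\chi_k=\abs{I\cap\{1,\dots,k\}}-\abs{J\cap\{1,\dots,k\}},
\]
this means that $\chi_K=0$, that $\chi_k=1$ implies $k+1\in J$, and that
$\chi_k=-1$ implies $k+1\in I$. Decide the membership of $1,2,\dots,K$ in turn.
If $\chi_k=0$, there are four choices for $k+1$, and two of them give
$\chi_{k+1}=0$. If $\chi_k=\pm1$, there are two choices, and one of them gives
$\chi_{k+1}=0$. By induction, after $k\ge1$ steps there are $2\cdot3^{k-1}$
choices with $\chi_k=0$ and equally many with $\chi_k\ne0$.
\end{proof}

\section{Three masses in three planes}\label{sect:three}

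We look for lenses with real parameters, so that the set of zeros is invariant
under complex conjugation. Eight zeros will be real, and the remaining ten will
form five conjugate pairs. The real zeros are easy to find.

\begin{lemma}\label{lem:real}
Let $A$ be admissible and $r_k(\zeta)=m_k/\zeta$. For almost every $b\in\R^K$,
the mapping \eqref{eqn:F} has $2^K$ non-singular zeros in $\R^K$.
\end{lemma}

\begin{proof}
On each open orthant, the function
$\frac12x^TAx-b^Tx-\sum_km_k\log\abs{x_k}$ tends to $+\infty$ at the boundary
and at infinity. Its minimum point is a zero of $F$. At a real point $x$ we
have
\[
F'(x)(\xi+i\xi')=(A+E)\xi+i(A-E)\xi',\qquad E=\diag(m_k/x_k^2),
\]
for $\xi,\xi'\in\R^K$. The matrix $A+E$ is positive definite. The rational
function $\det(A-E)$ tends to $\det A$ when all $\abs{x_k}\to\infty$, so its
zero set has measure zero. The same is true for the image of this set under the
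smooth map $x\mapsto Ax-(m_k/x_k)_k$. For $b$ outside this image, all real
zeros are non-singular.
\end{proof}

\subsection{Reduction to one real equation}

Let $K=3$. By Lemma~\ref{lem:normal} we may assume that
\begin{equation}\label{eqn:A}
A=\begin{bmatrix}a_1&-1&0\\-1&a_2&-1\\0&-1&a_3\end{bmatrix}.
\end{equation}
We put
\[
\alpha=\frac1{2a_1},\qquad\gamma=\frac1{2a_3},\qquad
\kappa=a_2-\alpha-\gamma .
\]
Since $A$ is positive definite, $a_2>2\alpha+2\gamma$, and all three numbers
are positive.

Our lenses depend on five positive parameters $\tau,\lambda,t_0,P,Q$. We write
\[
\sigma=1+\tau,\qquad D(t)=\kappa+\sigma\lambda+\tau t,
\]
and define
\[
m_1=a_1\sigma^2P,\qquad m_2=\frac{\sigma D(t_0)}{\tau^2},\qquad
m_3=a_3\sigma Q,\qquad \beta=\gamma-\frac{D(0)}{\tau}.
\]
Consider the system
\begin{equation}\label{eqn:three}
\begin{aligned}
a_1u-\zeta&=m_1/\conj{u},\\
a_2\zeta-u-v-\beta&=m_2/(\conj{\zeta}+1/\tau),\\
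a_3v-(\zeta-1)&=m_3/\conj{v}.
\end{aligned}
\end{equation}
In the variables $z=(u,\zeta+1/\tau,v)$ it is of the form considered in
Lemma~\ref{lem:real}, with positive masses and real $b$. Its non-real solutions
are governed by the rational function
\begin{equation}\label{eqn:G}
G(t)=R_1(t)-R_3(t)+\frac{t-t_0}{D(t)},\qquad
R_1=\frac{P}{q_1},\quad R_3=\frac{Q}{q_3},
\end{equation}
where
\[
q_1(t)=(t+\lambda)^2-\alpha^2/\sigma^2,\qquad q_3(t)=t^2-\gamma^2 .
\]
We also put $X=\frac12(1+R_1-\sigma R_3)$.

\begin{lemma}\label{lem:reduction}
Let $t\in\R$ be a simple zero of $G$ at which $q_1q_3D\ne0$ and $X^2<R_1$. Then
\begin{equation}\label{eqn:solution}
\zeta=X\pm i\sqrt{R_1-X^2},\qquad
u=\bigl(\alpha-\sigma(t+\lambda)\bigr)\zeta,\qquad
v=(\gamma+t)(\zeta-1)
\end{equation}
are two non-singular solutions of \eqref{eqn:three}. Different zeros $t$ give
different solutions.
\end{lemma}

\begin{proof}
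Let $\zeta\notin\R$, and let
\begin{equation}\label{eqn:ansatz}
u=(\alpha+s)\zeta,\qquad v=(\gamma+t)(\zeta-1)
\end{equation}
be non-zero, with real $s$ and $t$. Since $2a_1\alpha=1$, we have
$(a_1u-\zeta)\conj{u}=a_1(s^2-\alpha^2)\abs{\zeta}^2$, and likewise for $v$. So
the first and third equations of \eqref{eqn:three} are
\begin{equation}\label{eqn:outer}
(s^2-\alpha^2)\abs{\zeta}^2=\sigma^2P,\qquad
(t^2-\gamma^2)\abs{\zeta-1}^2=\sigma Q .
\end{equation}
With the real number $\rho=m_2/\abs{\zeta+1/\tau}^2$, the second equation is
\[
(\kappa-s-t-\rho)\,\zeta+\frac{D(t)-\rho}{\tau}=0 .
\]
Because $\zeta\notin\R$, it is equivalent to
\begin{equation}\label{eqn:middle}
\rho=D(t),\qquad s=\kappa-t-D(t)=-\sigma(t+\lambda).
\end{equation}
For this value of $s$, the conditions \eqref{eqn:outer} and $\rho=D(t)$ become
\begin{equation}\label{eqn:circles}
\abs{\zeta}^2=R_1(t),\qquad\abs{\zeta-1}^2=\sigma R_3(t),\qquad
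\abs{\tau\zeta+1}^2=\sigma\frac{D(t_0)}{D(t)} .
\end{equation}
We have the identities
\[
\abs{\tau\zeta+1}^2
=\sigma+\tau\bigl(\sigma\abs{\zeta}^2-\abs{\zeta-1}^2\bigr),
\qquad \frac{D(t_0)}{D(t)}=1-\tau\,\frac{t-t_0}{D(t)} .
\]
Given the first two conditions in \eqref{eqn:circles}, the third is therefore
equivalent to $G(t)=0$. The two points $\zeta$ in \eqref{eqn:solution} are
non-real and satisfy the first two conditions. Also $u,v\ne0$, since
$q_1q_3\neq0$. Hence \eqref{eqn:solution} solves \eqref{eqn:three}, and the
solution determines $t=v/(\zeta-1)-\gamma$.

To prove non-singularity, note that near such a solution
\[
s=\Bigl(a_1-\frac{m_1}{\abs{u}^2}\Bigr)^{-1}-\alpha,\qquad
t=\Bigl(a_3-\frac{m_3}{\abs{v}^2}\Bigr)^{-1}-\gamma,\qquad
\rho=\frac{m_2}{\abs{\zeta+1/\tau}^2}
\]
are smooth real functions of $(u,\zeta,v)$, which take the previous values at
the solution. Let $(\dot u,\dot\zeta,\dot v)$ lie in the kernel of the
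derivative. Along the line $(u,\zeta,v)+\theta(\dot u,\dot\zeta,\dot v)$,
$\theta\in\R$, the equations \eqref{eqn:three} hold up to $\cO(\theta^2)$. The
first and third of them give \eqref{eqn:ansatz} up to $\cO(\theta^2)$. Since
$\im\zeta\neq0$, the computation above shows that \eqref{eqn:middle},
\eqref{eqn:circles} and $G(t)=0$ also hold up to $\cO(\theta^2)$. Differentiate
at $\theta=0$. From $G'(t)\ne0$ we get $\dot t=0$, and then $\dot s=0$. By
\eqref{eqn:circles}, the vector $\dot\zeta\in\R^2$ is orthogonal to both
$\zeta$ and $\zeta-1$. These are linearly independent over $\R$, so
$\dot\zeta=0$. Finally \eqref{eqn:ansatz} gives $\dot u=\dot v=0$.
\end{proof}

\subsection{Choice of the parameters}

The numerator of $G$ has degree five. We need all five zeros to be real and to
satisfy $X^2<R_1$. To achieve this we make $R_1$ and $R_3$ very large and
almost equal. Then the inequality holds with room to spare, while the
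difference $R_1-R_3$ can still balance the last term in \eqref{eqn:G}.

\begin{theorem}\label{thm:three}
For every admissible $3\times3$ matrix there is a mapping \eqref{eqn:F} with
$g_1=g_2=g_3=1$ and $18$ non-singular zeros. Consequently, for any distances
$0<d_1<d_2<d_3<d_4$, the maximum number of images of a lens with one point mass
in each of the three planes is $18$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:normal} and Proposition~\ref{prop:upper} it suffices to find
$18$ non-singular zeros for the matrix \eqref{eqn:A}. Reversing the order of
the unknowns if necessary, we assume $\alpha\le\gamma$. For $0<\eps<1$ put
\[
\tau=\eps^4,\qquad\delta=\gamma^2-\alpha^2/\sigma^2 .
\]
Since $1-\sigma^{-2}\ge\tau/2$, we have
\begin{equation}\label{eqn:delta}
\tfrac12\gamma^2\eps^4\le\delta\le\gamma^2 .
\end{equation}
The other four parameters are
\begin{equation}\label{eqn:parameters}
t_0=\frac8\eps,\qquad\lambda=\frac{\delta\eps}{84},\qquad
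Q=\frac{42}{\kappa\delta\eps^5},\qquad P=Q+\frac{50}{\kappa\eps^3}.
\end{equation}

We first locate the zeros of $G$. From
$q_1-q_3=2\lambda t+\lambda^2+\delta$ we obtain
\[
q_1q_3G=\frac{(t-t_0)q_1q_3}{D}+(P-Q)q_3-Q(2\lambda t+\lambda^2+\delta).
\]
Substitute $t=T/\eps$ and multiply by $\kappa\eps^5$. The result is
\[
\Pi_\eps(T)=\frac{\kappa}{D}\,(T-8)(\eps^2q_1)(\eps^2q_3)+50\,\eps^2q_3
-T-\frac{\eps\lambda}{2}-42,
\]
where
\[
\eps^2q_1=(T+\eps\lambda)^2-\frac{\eps^2\alpha^2}{\sigma^2},\qquad
\eps^2q_3=T^2-\eps^2\gamma^2,\qquad D=\kappa+\sigma\lambda+\eps^3T .
\]
This function of $(\eps,T)$ is smooth at $\eps=0$, and
\[
\Pi_0(T)=T^5-8T^4+50T^2-T-42=(T+2)(T+1)(T-1)(T-3)(T-7).
\]
By Lemma~\ref{lem:persist}, for small $\eps$ the function $G$ has five simple
real zeros
\begin{equation}\label{eqn:five}
t=\frac{T_*+\cO(\eps)}{\eps},\qquad T_*\in\{-2,-1,1,3,7\}.
\end{equation}
At these zeros $\eps^2q_1$ and $\eps^2q_3$ tend to $T_*^2\ne0$ and $D$ tends to
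$\kappa$, so that $q_1q_3D\neq0$.

Next we verify $X^2<R_1$ at these zeros. Since $P/Q=1+\cO(\eps^2)$,
\[
R_1=\frac{42+o(1)}{\kappa T_*^2\,\delta\,\eps^3}.
\]
By \eqref{eqn:delta} there are constants $c,C>0$, independent of $\eps$, with
$c\eps^{-3}\le R_1\le C\eps^{-7}$. The equation $G(t)=0$ gives
$R_1-R_3=\cO(\eps^{-1})$, and thus
\[
2X=1-\tau R_1+\sigma(R_1-R_3)=-\eps^4R_1+\cO(\eps^{-1}).
\]
It follows that
\[
\frac{X^2}{R_1}=\cO\Bigl(\eps^8R_1+\frac1{\eps^2R_1}\Bigr)=\cO(\eps).
\]

Now fix a sufficiently small $\eps$. Lemma~\ref{lem:reduction} provides ten
distinct non-singular solutions of \eqref{eqn:three}, none of them real. By
Lemma~\ref{lem:persist} they persist, and stay distinct and non-real, under a
small real perturbation of $b$. By Lemma~\ref{lem:real} the perturbation can be
chosen so that there are eight non-singular real zeros as well.
\end{proof}

\begin{example}
For equally spaced planes, $(d_1,\dots,d_4)=(1,2,3,4)$, we have
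$(h_1,h_2,h_3)=(2,6,12)$. Scaling $L$ with $S=\diag(\frac12,1,\frac16)$ gives
$(a_1,a_2,a_3)=(\frac12,8,\frac12)$, so $\alpha=\gamma=1$, $\kappa=6$ and
$\delta\sim2\eps^4$. The masses in the proof satisfy
\[
m_1\sim m_3\sim\tfrac74\,\eps^{-9},\qquad m_2\sim6\,\eps^{-8}
\qquad(\eps\to0).
\]
In this geometry, $18$ images are thus produced by two nearly equal masses with
a much lighter one between them.
\end{example}

\begin{remark}
\begin{enumerate}
\item All parameters in the proof are real. So the maximum is attained with the
observer, the three masses and the source in a common plane along the line of
sight. Eight rays stay in this plane, and ten leave it.
\item By Lemma~\ref{lem:persist}, all nearby lenses also have $18$ non-singular
images. The extremal lenses therefore form a non-empty open set, and they need
not have any symmetry.
\end{enumerate}
\end{remark}

\section{Three masses in one or two planes}\label{sect:two}

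We begin with the known case of one plane.

\begin{example}[\cite{MPW}]\label{ex:one}
Let $F(z)=z-\conj{r(z)}$ with $r(z)=z^2/(z^3-\frac1{27})$, which describes
three equal masses. The origin is a non-singular zero. The three real roots of
$x^3-x-\frac1{27}$ are simple zeros of $x-r(x)$. At each of them the derivative
of $F$ has the eigenvalues $1-r'(x)\ne0$ and $1+r'(x)=(xr(x))'/x\neq0$.
Multiplying these roots by the cube roots of unity, we find $10$ non-singular
zeros in total.
\end{example}

For two planes, let $u$ be the coordinate in the plane with one mass and
$\zeta$ the coordinate in the plane with two masses. Either plane may be the
one closer to the observer. By Lemma~\ref{lem:normal} we may assume that the
matrix has the off-diagonal entries $-1$. Its diagonal entries $a_1$ (for $u$)
and $a_2$ (for $\zeta$) satisfy $a_2':=a_2-1/a_1>0$.

The threefold symmetry of Example~\ref{ex:one} is no longer available, but two
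distant masses can imitate it near the origin. Let
\begin{equation}\label{eqn:f}
f_\eps(\zeta)=\frac{\zeta^2}{1-\eps\zeta+\frac12\eps^2\zeta^2}
=\frac2{\eps^2}+\frac{2\eps^{-3}}{\zeta-(1+i)/\eps}
+\frac{2\eps^{-3}}{\zeta-(1-i)/\eps},
\end{equation}
and consider, for $\mu>0$, the system
\begin{equation}\label{eqn:two}
a_1u-\zeta=\mu/\conj{u},\qquad a_2\zeta-u=\conj{f_\eps(\zeta)} .
\end{equation}
For $\eps>0$ it has the form \eqref{eqn:F} with positive masses. For $\eps=0$
it is a truncated system with $f_0(\zeta)=\zeta^2$. For real $x$ we put
\[
U(x)=a_2x-f_\eps(x),\qquad\varphi_\eps(x)=U(x)\bigl(a_1U(x)-x\bigr).
\]

\begin{lemma}\label{lem:two}
Let $\eps\ge0$, and let $x$ be a simple real zero of $\varphi_\eps-\mu$. Then
$(u,\zeta)=(U(x),x)$ is a non-singular solution of \eqref{eqn:two}.
\end{lemma}

\begin{proof}
From $\varphi_\eps(x)=\mu>0$ we get $x\neq0$ and $u\ne0$, and \eqref{eqn:two}
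holds. The derivative acts on real and on imaginary increments by the matrices
\[
\begin{bmatrix}a_1+\mu/u^2&-1\\-1&a_2-f_\eps'(x)\end{bmatrix}
\quad\text{and}\quad
\begin{bmatrix}a_1-\mu/u^2&-1\\-1&a_2+f_\eps'(x)\end{bmatrix}.
\]
Since $\mu/u^2=a_1-x/u$, their determinants are $\varphi_\eps'(x)/u$ and
$(xf_\eps(x))'/u$. The first is non-zero by assumption, and the second because
\[
(xf_\eps(x))'=\frac{x^2\bigl(3-2\eps x+\frac12\eps^2x^2\bigr)}
{\bigl(1-\eps x+\frac12\eps^2x^2\bigr)^2}>0. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:two}
For any distances $0<d_1<d_2<d_3$, the maximum number of images of a lens with
$(g_1,g_2)=(1,2)$ is $14$. The same holds for $(g_1,g_2)=(2,1)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:upper} it suffices to find $14$ non-singular solutions
of \eqref{eqn:two} for some $\eps,\mu>0$. We have
\[
\varphi_0(x)=a_1x^2(a_2-x)(a_2'-x).
\]
Fix $0<\mu<\varphi_0(a_2'/2)$. The quartic $\varphi_0-\mu$ is negative at $0$
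and at $a_2'$, and positive at $a_2'/2$ and for large $\abs{x}$. So it has four
simple real zeros, all different from $0$. By Lemma~\ref{lem:two} they give
four non-singular solutions of the truncated system. This system is invariant
under $(u,\zeta)\mapsto(\omega u,\omega\zeta)$ with $\omega^3=1$, so it has $12$
distinct non-singular solutions. By Lemma~\ref{lem:persist}, they yield $12$
non-singular solutions of \eqref{eqn:two} which stay bounded as $\eps\to0$.

Two more solutions lie far from the origin. For $x=T/\eps^2$ with $T\ne0$ we
have
\[
\frac{f_\eps(x)}{x}=\frac{T}{\eps^2-\eps T+\frac12T^2}=:\psi_\eps(T),
\]
and $\varphi_\eps(x)=\mu$ is equivalent to
\[
\bigl(a_2-\psi_\eps(T)\bigr)\bigl(a_2'-\psi_\eps(T)\bigr)
-\frac{\mu\eps^4}{a_1T^2}=0 .
\]
For $\eps=0$ the left-hand side is $(a_2-2/T)(a_2'-2/T)$, which has the two
simple zeros $2/a_2$ and $2/a_2'$. They persist for small $\eps$. By
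Lemma~\ref{lem:two} they give two non-singular solutions with $\zeta$ of order
$\eps^{-2}$, which differ from the first twelve.
\end{proof}

Example~\ref{ex:one}, Proposition~\ref{prop:upper} and
Theorems~\ref{thm:three} and~\ref{thm:two} together prove \eqref{eqn:main}.

\section{Lenses with many masses}\label{sect:many}

Let $M_n$ be the maximum number of non-singular images of $n$ point masses in
$n$ planes, taken over all masses, positions and distances. We have $M_1=2$,
$M_2=6$ by \cite{ES,MWA}, and $M_3=18$ by Theorem~\ref{thm:three}. The next
result combines this with the decoupling argument of Keeton, Lundberg and Perry
\cite{KLP}.

\begin{corollary}\label{cor:many}
We have $M_{n+l}\ge M_nM_l$ for all $n,l\ge1$. In particular,
\[
M_{3l}\ge18^l,\qquad M_{3l+1}\ge2\cdot18^l,\qquad M_{3l+2}\ge6\cdot18^l,
\]
and the limit of $M_n^{1/n}$ exists and lies between $18^{1/3}=2.62\ldots$
and~$3$.
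\end{corollary}

\begin{proof}
Take mappings \eqref{eqn:F} with $M_n$ and $M_l$ non-singular zeros. Their
Cartesian product has $M_nM_l$ non-singular zeros and a block diagonal matrix.
Replace the zero entries in the positions $(n,n+1)$ and $(n+1,n)$ by $-\eps$.
For small $\eps>0$ the matrix is admissible, and the zeros persist by
Lemma~\ref{lem:persist}. By Lemma~\ref{lem:normal} the new mapping describes a
lens. The limit exists by Fekete's lemma, and it is at most $3$ by
Proposition~\ref{prop:upper}.
\end{proof}

Applied to lenses with two masses, the same argument gives only the rate
$\sqrt6=2.44\ldots$. The construction needs specially chosen distances. If the
distances are prescribed, we can instead separate the triples by small masses
and count rays which pass close to all of these.

\begin{corollary}\label{cor:fixed}
For any $n\ge3$ and any distances $0<d_1<\dots<d_{n+1}$ there is a lens with
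one point mass in each plane and at least $18^{\lfloor(n+1)/4\rfloor}$
non-singular images.
\end{corollary}

\begin{proof}
We construct a mapping \eqref{eqn:F} with $A=L$. Let
$l=\lfloor(n+1)/4\rfloor$, consider the triples $\{4j-3,4j-2,4j-1\}$ for
$j=1,\dots,l$, and let $W$ be the set of the remaining indices. The principal
submatrix of $L$ belonging to a triple is admissible. For each triple, choose
the masses, their positions and the entries of $b$ according to
Theorem~\ref{thm:three}. For $k\in W$ put the mass $\eps$ at the origin and
substitute $z_k=\eps\zeta_k$.

The resulting system is smooth in $\eps$. For $\eps=0$ the triples are
decoupled, since no two of them are adjacent, and together they have $18^l$
non-singular solutions. The remaining equations are
\[
\frac1{\conj{\zeta}_k}=\sum_{j\notin W}L_{kj}z_j-b_k,\qquad k\in W .
\]
Choose $b_k$ so that the right-hand side vanishes at none of these $18^l$
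solutions. Then each of them extends to a solution of the whole system. The
derivative there is block triangular with invertible diagonal blocks, so
Lemma~\ref{lem:persist} completes the proof.
\end{proof}

Since $18^{1/4}>2$, this exceeds Petters' minimum $2^n$ by a factor which grows
exponentially with $n$.

\section{Summary and Outlook}\label{sect:outlook}

Three point masses in $K$ planes produce at most $4K+6$ images of a source off
the caustics, and this number occurs for all distances. For three planes, a
mirror symmetry reduced the problem to a single equation of degree five. For
two planes, the images came from a truncated system with threefold symmetry
and from two distant solutions.

For four masses at distinct distances our results give $36\le M_4\le54$, and we
do not know the exact value. The equality $M_n=2\cdot3^{n-1}$ now holds for
$n\le3$, but this is weak evidence for larger $n$. In a single plane the
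algebraic bound $n^2+1$ is also attained for $n\le3$, and by \cite{KN} it fails
to be attained for every $n\ge4$. It would be interesting to know whether a
similar obstruction exists for several planes, and in particular whether the
limit in Corollary~\ref{cor:many} is smaller than~$3$.

\begin{thebibliography}{99}
\footnotesize

\bibitem{An}
J.~An, \emph{Upper bounds on the number of images produced by point-mass lenses
at different distances}, arXiv:2610.25594, 2026.

\bibitem{Bernstein}
D.~N. Bernstein, \emph{The number of roots of a system of equations},
Funct. Anal. Appl., 9 (1975), pp.~183--185.

\bibitem{Deuflhard}
P.~Deuflhard, \emph{Newton Methods for Nonlinear Problems}, Springer,
Heidelberg, 2011.

\bibitem{ES}
H.~Erdl and P.~Schneider, \emph{Classification of the multiple deflection two
point-mass gravitational lens models and application of catastrophe theory in
lensing}, Astron. Astrophys., 268 (1993), pp.~453--471.

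\bibitem{KLP}
C.~R. Keeton, E.~Lundberg, and S.~Perry, \emph{Multiplane gravitational lenses
with an abundance of images}, J. Math. Phys., 64 (2023).

\bibitem{KN}
D.~Khavinson and G.~Neumann, \emph{On the number of zeros of certain rational
harmonic functions}, Proc. Amer. Math. Soc., 134 (2006), pp.~1077--1085.

\bibitem{MPW}
S.~Mao, A.~O. Petters, and H.~J. Witt, \emph{Properties of point mass lenses on
a regular polygon and the problem of maximum number of images}, in Proceedings
of the Eighth Marcel Grossmann Meeting, World Scientific, 1999,
pp.~1494--1496.

\bibitem{MWA}
S.~Mao, H.~J. Witt, and J.~H. An, \emph{Three-dimensional microlensing},
Mon. Not. R. Astron. Soc., 437 (2014), pp.~1554--1560.

\bibitem{Perry}
S.~Perry, \emph{An upper bound for the number of gravitationally lensed images
in a multiplane point-mass ensemble}, Anal. Math. Phys., 11 (2021).

\bibitem{Petters95}
A.~O. Petters, \emph{Multiplane gravitational lensing. I. Morse theory and
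image counting}, J. Math. Phys., 36 (1995), pp.~4263--4275.

\bibitem{Petters97}
A.~O. Petters, \emph{Multiplane gravitational lensing. III. Upper bound on
number of images}, J. Math. Phys., 38 (1997), pp.~1605--1613.

\bibitem{Rhie}
S.~H. Rhie, \emph{$n$-point gravitational lenses with $5(n-1)$ images},
arXiv:astro-ph/0305166, 2003.

\bibitem{SZ}
O.~S\`ete and J.~Zur, \emph{A Newton method for harmonic mappings in the
plane}, IMA J. Numer. Anal., 40 (2020), pp.~2777--2801.

\bibitem{Witt}
H.~J. Witt, \emph{Investigation of high amplification events in light curves of
gravitationally lensed quasars}, Astron. Astrophys., 236 (1990), pp.~311--322.

\end{thebibliography}

\end{document}
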